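\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,amscd,fullpage}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\A}{\mathbb A}
\renewcommand{\H}{\mathbb H}
\newcommand{\e}{\mathbf e}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\tq}{\widetilde q}
\newcommand{\tM}{\widetilde M}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Bal}{Bal}
\DeclareMathOperator{\Mer}{Mer}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\ori}{or}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Spin}{Spin}

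\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem*{defn}{Definition}
\newtheorem*{remarks}{Remarks}

\begin{document}
\title{Negative index Jacobi forms and the Dehn invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bringmann, Creutzig, and Rolen showed that the Fourier coefficients of certain Jacobi forms of negative index are built from partial theta functions. We determine the space spanned by the Fourier coefficients of all Jacobi forms of negative definite index with torsion poles, in any number of variables. Over the field generated by quasimodular forms, the partial theta functions of all ranks form a graded algebra, and we describe all relations in it. Canonical Fourier coefficients in $n$ variables are homogeneous of degree $n$. From rank two on, not every partial theta function comes from Jacobi forms. There is an obstruction analogous to the Dehn invariant of Hilbert's third problem, and we prove that it is the only one. For example, $\sum_{m,n\ge0}q^{am^2+bmn+cn^2}$ is a combination of such Fourier coefficients if and only if $b^2/(ac)\in\{0,1,2,3\}$.
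\end{abstract}
\maketitle

\section{Introduction and statement of results}

The theta decomposition of Eichler and Zagier \cite{EZ} shows that the Fourier coefficients of a holomorphic Jacobi form are modular forms, and it also tells us exactly which modular forms occur. If poles are allowed and the index is positive, one meets mock modular forms and their derivatives instead \cite{BF,DMZ,Ol,Zw}. Negative index was taken up by Bringmann, Creutzig, and Rolen \cite{BCR}, who wrote the Fourier coefficients of a family of Kac--Wakimoto characters in terms of quasimodular forms and partial theta functions. Bringmann, Rolen, and Zwegers \cite{BRZ} then treated general forms of negative index in one elliptic variable.

Many of the forms of negative index which occur in representation theory have several variables. Firstly, their Fourier coefficients give the characters of the invariant subalgebras of the $\beta\gamma$ vertex algebra under compact groups. Secondly, they give parafermion characters at negative admissible levels. Examples in two variables were matched with rank two false theta functions by Bringmann, Kaszian, Milas, and Zwegers \cite{BKMZ}, and further examples are in \cite{BKMN1}. Partial theta functions of higher rank also appear with no Jacobi form in sight, for instance as characters of singlet algebras \cite{CM}. Their modular completions were constructed in \cite{BKMN2,BN}, and Murakami \cite{Mu} proved their quantum modularity.

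In this paper we supply the counterpart of the theorem of Eichler and Zagier, by deciding which of these functions come from Jacobi forms. The answer depends on the angles of the cone over which one sums.

We first fix notation. Let $\e(z):=e^{2\pi iz}$ and $q:=\e(\tau)$ with $\tau\in\H$. Let $K$ be the field generated over $\C$ by the quasimodular forms of integral and half-integral weight on congruence subgroups. A \emph{space} is a finite-dimensional $\Q$-vector space $V$ with a positive definite, $\Q$-valued form $(\ ,\ )$, and $x^2:=(x,x)$. Subspaces, lattices, isometries, and convex polyhedral cones are always rational. A cone in $V$ has apex $0$ and full dimension.

Let $\vartheta(z):=\sum_{m\in\frac12+\Z}q^{m^2/2}\e(m(z+\frac12))$. We write $\cJ(V)$ for the $K$-span of the functions
\begin{equation}\label{quotient}
\frac{\sum_{x\in a+L}q^{B(x,x)/2}\,\e(B(x,z))}{\prod_j\vartheta((\alpha_j,z))}\qquad(z\in V_\C),
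\end{equation}
where $a\in V$, $L\subset V$ is a lattice, $\alpha_j\in V\setminus\{0\}$, and $B(x,z):=\sum_j(\alpha_j,x)(\alpha_j,z)-(x,z)$ is positive definite. Clearing denominators and applying the theta decomposition shows that $\cJ(V)$ contains every meromorphic Jacobi form of index $-\frac12(z,z)$ and of congruence type which is meromorphic at the cusps and has its poles on torsion translates of rational hyperplanes. For $\phi\in\cJ(V)$, $r\in V$, and $y\in V_\R$, the Fourier coefficient
\[
\chi(\phi,r,y):=\text{mean value over $x\in V_\R$ of }\ \phi(x+y\tau)\,\e(-(r,x+y\tau))
\]
is locally constant in $y$ outside the walls $(\alpha_j,y)\in\Z$. As in \cite{DMZ}, the \emph{canonical Fourier coefficient} $h_r(\phi)$ is the average of $q^{r^2/2}\chi(\phi,r,y)$ over $y$ in a small ball around $r$. Let $\cF_n$ be the $K$-span of all $h_r(\phi)$ with $\dim V=n$, and let $\cF:=\sum_n\cF_n$. Every $\chi(\phi,r,y)$ is a finite sum of elements of $\cF$ multiplied by rational powers of $q$; see \eqref{chambers}.

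We next turn to partial theta functions. Let $S(V)$ be the $\C$-span of the products of a polynomial on $V$ with the indicator function of a set $a+L$, and let $S_K(V):=K\otimes_\C S(V)$. Then $\theta(F):=\sum_xF(x)q^{x^2/2}$ lies in $K$ for $F\in S_K(V)$. For a subspace $W$ we have $S(V)=S(W)\otimes S(W^\perp)$, and applying $\theta$ to the first factor gives $\theta_W\colon S_K(V)\to S_K(W^\perp)$. For a cone $C$ in $V$, the \emph{partial theta function}
\[
\Theta(C,F):=\sum_{x\in C}\omega_C(x)F(x)q^{x^2/2}
\]
is said to have \emph{rank} $\dim V$. Here $\omega_C(x)$ is the fraction of a small ball around $x$ which lies in $C$. Let $\cP$ be the $K$-span of all $\Theta(C,F)$. Following \cite{BCR}, we call its elements \emph{mixed partial theta functions}. Dropping the weights $\omega_C$ changes $\Theta(C,F)$ by terms of lower rank, and so gives the same space.

For a face $G$ of $C$, let $\vol(G)$ be the fraction of the unit ball of its span which lies in $G$. Let $\theta_G$ be the map attached to this span, and let $C/G$ be the projection of $C$ to $G^\perp$. For pointed cones we define $\Psi(C,F)$ recursively by
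\begin{equation}\label{recursion}
\Theta(C,F)=\sum_{G}\vol(G)\,\Psi(C/G,\theta_GF).
\end{equation}
The face $G=\{0\}$ contributes $\Psi(C,F)$, and $G=C$ contributes $\vol(C)\theta(F)$. In rank one, $\Psi$ is the false theta function $\frac12\sum_x\sgn(x)F(x)q^{x^2/2}$. Let $\cP_n$ be the span of the $\Psi(C,F)$ of rank $n$, with $\cP_n:=0$ for $n<0$. Thus $\cP=\sum_n\cP_n$.

Finally, for a two-dimensional space $W$ let $A(W)\subset\R/\Q\pi$ be the $\Q$-span of the angles between its lines. Put $\A:=\bigoplus_WA(W)$, where $W$ runs over isometry classes. A two-dimensional cone $G$ has an angle $\angle G\in\A$, placed in the summand given by its span. Our main result is as follows.

\begin{theorem}\label{main}
There is a unique $K$-linear map $\delta\colon\cP\to\A\otimes_\Q\cP$, the \emph{Dehn invariant}, such that
\[
\delta\,\Psi(C,F)=\sum_{\dim G=2}\angle G\otimes\Psi(C/G,\theta_GF)
\]
for all simplicial cones $C$. For every $n\ge0$ we have $\cF_n\subset\cP_n$, and the sequence
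\[
0\longrightarrow\cF_n\longrightarrow\cP_n\overset{\delta}{\longrightarrow}\A\otimes_\Q\cP_{n-2}\longrightarrow0
\]
is exact. A mixed partial theta function lies in $\cF$ if and only if its Dehn invariant vanishes.
\end{theorem}

\begin{remarks}
1. There is no obstruction for $n=1$, so the results of \cite{BCR,BRZ} have a converse in one variable. There is also none if the edges of $C$ are spanned by roots of a root system, since all the angles $\angle G$ are then rational multiples of $\pi$.

2. Dehn's invariant of a polyhedron pairs each dihedral angle with an edge length. Here a partial theta function takes the place of the length. Exactness in the middle corresponds to Sydler's theorem \cite{Sy} that, besides volume, there is no further obstruction to scissors congruence.

3. We make no claim about indefinite index or about poles which are not torsion. The proof also uses that $K$ is a field, so quotients of quasimodular forms are allowed as coefficients.
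\end{remarks}

The obstruction survives a large extension of scalars. In Section \ref{sec:indep} we define a field $\cM$ of meromorphic functions on $\H$ which contains $K$, $\tau$, all powers of $q$, and Ramanujan's mock theta functions.

\begin{corollary}\label{ranktwo}
Every element of $\cP\setminus\cF$ is transcendental over the field generated by $\cM$ and all $\chi(\phi,r,y)$. If $Q(m,n)=am^2+bmn+cn^2$ is rational and positive definite and $\mu_1,\mu_2\in\Q\cap[0,1)$, then
\[
\sum_{m,n\ge0}q^{Q(m+\mu_1,\,n+\mu_2)}\in\cF\quad\Longleftrightarrow\quad\frac{b^2}{ac}\in\{0,1,2,3\}.
\]
\end{corollary}

Even the existence of $\delta$ requires knowing all relations between partial theta functions, and this is our second result. A complete flag of faces $C=G_0\supset G_1\supset\dots\supset G_n=\{0\}$ determines an orthonormal basis $\nu_1,\dots,\nu_n$ of $V_\R$, where $\nu_j$ is the inner normal of $G_j$ in $G_{j-1}$. The \emph{symbol} of $(C,F)$ is the following function of $(w_1,\dots,w_n)\in\H^n$:
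\begin{equation}\label{symbol}
\sigma(C,F):=\sum_{\text{flags}}\ \sum_{x\in V}F(x)\prod_{j=1}^n(\nu_j,x)\,e^{\pi i(\nu_j,x)^2w_j}.
\end{equation}
Let $U$ be the $\C$-span of the symbols of rank one with $F\in S(V)$; these are unary theta series with polynomial weights. Then $\sigma(C,F)\in K\otimes U^{\otimes n}$. Put $T(U):=\bigoplus_nU^{\otimes n}$.

\begin{theorem}\label{relations}
Let $k_i\in\cM$, and let $C_i$ be pointed cones of any dimensions. Then
\[
\sum_ik_i\Psi(C_i,F_i)=0\quad\Longleftrightarrow\quad\sum_ik_i\,\sigma(C_i,F_i)=0\ \text{ in }\cM\otimes_\C T(U).
\]
In particular, $\cP=\bigoplus_n\cP_n$ is a graded $K$-algebra, and it is linearly disjoint from $\cM$ over $K$.
\end{theorem}

\begin{remarks}
1. We have $\Psi(C,F)\Psi(C',F')=\Psi(C\times C',F\otimes F')$. Hence the theorem also decides all polynomial identities between partial theta functions.

2. The function $\Psi(C,F)$ is an iterated integral of its symbol. This formula is essentially due to Bringmann, Kaszian, Milas, and Nazaroglu \cite{BKMN2}. What we add is the independence of these integrals. For iterated integrals of quasimodular forms of level one, the analogous statement is a theorem of Matthes \cite{Mat}.
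\end{remarks}

By the two theorems, a non-zero canonical Fourier coefficient in $n$ variables can never be written with partial theta functions of rank less than $n$. We record two applications. The first concerns the modularity of cone theta functions, which was studied by Folsom, Kohnen, and Robins \cite{FKR}.

\begin{corollary}\label{applications}
\emph{(1)} Either $\Theta(C,F)=\vol(C)\theta(F)$, or $\Theta(C,F)$ is transcendental over $\cM$.

\emph{(2)} Let $\Gamma\subset\mathrm U(N)$ be a compact connected group of rank $n\ge1$. The character of the $\Gamma$-invariants in the $\beta\gamma$ vertex algebra of rank $N$ is an $\cM$-linear combination of partial theta functions of rank at most $n$, but not of partial theta functions of rank less than $n$.
\end{corollary}

We proceed as follows. Sections 2 and 3 contain the facts that we need about cones, iterated integrals, and residues of Jacobi forms. In Section 4 we describe $\cF_n$ by a balancing condition on cones. Theorem \ref{relations} is proved in Section 5, by comparing two continuations of the iterated integrals around the cusp $0$. In Section 6 we convert the balancing condition into the vanishing of $\delta$, using a theorem of Borel and Yang on the cohomology of groups of rational points.

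\section{Preliminaries on cones and iterated integrals}

Let $\Mer$ be the field of meromorphic functions on $\H$. Limits and estimates involving finitely many elements of $\Mer$ refer to a fixed $\tau$ outside their poles, unless stated otherwise.

\subsection{Cones modulo lines}
Let $D(V)$ be the $\Q$-span of the indicator functions $[C]$ of cones in $V$, taken up to sets of measure zero. It is spanned by simplicial cones. Let $\St(V)$ be its quotient by the cones which contain a line; in particular $D(0)=\St(0)=\Q$. Replacing one generator of a simplicial cone by its negative changes the sign of its class in $\St(V)$.

For a hyperplane $H$ with unit normal $\nu$, and for $0\ne b\in V$, we define $j_\nu f\in D(H)$ and $f_b\in D(b^\perp)$ by
\[
(j_\nu f)(x):=\lim_{t\to0^+}\big(f(x+t\nu)-f(x-t\nu)\big),\qquad f_b(x):=\lim_{t\to\infty}f(x+tb).
\]
If $C$ has a facet in $H$ with inner normal $\pm\nu$, then $j_\nu[C]$ is $\pm$ that facet, and otherwise it is zero. The function $[C]_b$ is the projection $[C/b]$ of $C$ if $b\in C$, and is zero otherwise. It follows that $j_\nu$ and $f\mapsto f_b-f_{-b}$ descend to $\St(V)$.

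\begin{lemma}\label{cones}
\emph{(1)} For $0\ne\kappa\in V$, the maps $[C']\mapsto[C'+\R_{\ge0}\kappa]$ give an isomorphism $\bigoplus_{H\not\ni\kappa}\St(H)\to\St(V)$. Its inverse is given by the $j_\nu$ with $(\nu,\kappa)>0$.

\emph{(2)} Let $\kappa\in V_\R$, and let $f\in D(V)$ be a combination of cones on which $(\kappa,\cdot)$ is positive away from $0$. If $f$ vanishes in $\St(V)$, then $f=0$.
\end{lemma}

\begin{proof}
(1) The only facet of $C'+\R_{\ge0}\kappa$ transversal to $\kappa$ is $C'$. So the $j_\nu$ give a left inverse, already on $D(V)$. If $f\in D(V)$ has no jump across any hyperplane transversal to $\kappa$, then it is constant along almost all lines parallel to $\kappa$, and so vanishes in $\St(V)$. This gives surjectivity.

(2) The claim is trivial for $V=0$. Otherwise each $j_\nu f$ satisfies the same hypotheses and vanishes by induction. Thus $f$ is constant, and it is zero near $-\kappa$.
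\end{proof}

\subsection{Cone sums and iterated integrals}
Put
\[
\tM(V):=D(V)\otimes_\Q S_K(V),\qquad M(V):=\St(V)\otimes_\Q S_K(V).
\]
Let $\xi\in\tM(V)$. For each hyperplane $H$ we choose one unit normal $\nu$ and write
\[
(j_\nu\otimes1)\xi=\sum_iF_{\nu,i}\otimes\xi_{\nu,i},
\]
with $\xi_{\nu,i}\in\tM(H)$ and with linearly independent $F_{\nu,i}\in S(H^\perp)$. Only finitely many $H$ contribute. Set $g_{\nu,i}(w):=\sum_{x\in H^\perp}(\nu,x)F_{\nu,i}(x)e^{\pi ix^2w}\in U$ and
\[
\sigma(\xi):=\sum_{\nu,i}g_{\nu,i}\otimes\sigma(\xi_{\nu,i}),
\]
starting from the identity on $\tM(0)=K$. This map is independent of the choices, factors through $M(V)$, and agrees with \eqref{symbol} on pointed cones. Define, linearly in the coefficients,
\[
I(g_1\otimes\dots\otimes g_n;t):=\int_{t>t_1>\dots>t_n>0}\ \prod_{j=1}^ng_j(\tau+it_j^2)\,dt_j.
\]
Elements of $U$ decay exponentially at $i\infty$, so $I(\cdot):=I(\cdot\,;\infty)$ exists.

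For $\xi=f\otimes F$ we also define the \emph{cone sum} and its Gaussian average
\[
c_\xi(y):=\sum_xf(x-y)F(x)q^{x^2/2},\qquad E(\xi;t):=\int_{V_\R}c_\xi(y/t)\,e^{-\pi y^2}dy,
\]
and extend both linearly to $\tM(V)$. The function $c_\xi$ is bounded, and it is locally constant outside a locally finite union of affine hyperplanes. Hence $E(\xi;\infty)$ is the average of $c_\xi$ over a small ball around $0$. For $a\in H^\perp$ and generic $y\in H_\R$, its jump is
\begin{equation}\label{jump}
c_\xi(y+a-0\nu)-c_\xi(y+a+0\nu)=q^{a^2/2}\sum_iF_{\nu,i}(a)\,c_{\xi_{\nu,i}}(y).
\end{equation}
The next lemma is a form of the recursion for generalized error functions in \cite[Section 2]{BKMN2}.

\begin{lemma}\label{integral}
For $\xi\in\tM(V)$ we have
\begin{equation}\label{ode}
\frac{d}{dt}E(\xi;t)=\sum_{\nu,i}g_{\nu,i}(\tau+it^2)\,E(\xi_{\nu,i};t).
\end{equation}
Moreover $\Psi(C,F)=I(\sigma(C,F))$ for pointed $C$, and \eqref{recursion} holds for every cone $C$.
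\end{lemma}

\begin{proof}
Let $E_C(x):=\int_Ce^{-\pi(u-x)^2}du$, so that $E([C]\otimes F;t)=\sum_xE_C(tx)F(x)q^{x^2/2}$. By the divergence theorem,
\[
\frac d{dt}E_C(tx)=\sum_{C'}(\nu,x)\,e^{-\pi t^2(\nu,x)^2}E_{C'}(tx').
\]
Here $C'$ runs over the facets, $\nu$ is the inner normal of $C'$, and $x'$ is the projection of $x$ to $\nu^\perp$. Summing over $x$ gives \eqref{ode}.

The value of $E([C]\otimes F;t)$ is $\vol(C)\theta(F)$ at $t=0$ and $\Theta(C,F)$ at $t=\infty$. Integrating \eqref{ode} repeatedly therefore writes $\Theta(C,F)$ as a sum over chains of faces starting at $C$, each a facet of the previous one. The chains ending at $G$ correspond to the complete flags of $C/G$, and they contribute $\vol(G)I(\sigma(C/G,\theta_GF))$. Thus $I\circ\sigma$ satisfies \eqref{recursion}, which determines $\Psi$.
\end{proof}

We write $\Psi(\xi):=I(\sigma(\xi))$ for $\xi\in M(V)$. The flags of $C\times C'$ are the shuffles of flags of $C$ and of $C'$, and $I$ takes the shuffle product to the product of functions. This proves the product formula stated after Theorem \ref{relations}.

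\section{Basic facts on Jacobi forms and their residues}

For $a,b\in V$ let
\[
(\phi|[a,b])(z):=q^{-a^2/2}\,\e(-(a,z))\,\phi(z+a\tau+b).
\]
One checks that $\phi|[a,b]|[a',b']=\e(-(a,b'))\,\phi|[a+a',b+b']$. Let $\cE(V)$ be the $\Mer$-vector space of meromorphic functions $\phi$ on $V_\C\times\H$ with the following two properties:
\begin{enumerate}
\item $\phi|[\lambda,\mu]=\phi$ for all $\lambda,\mu$ in some even lattice $L$;
\item $k(\tau)\phi(z)\prod_j\vartheta((\alpha_j,z))$ is holomorphic for some $k\in\Mer^\times$ and some non-zero vectors $\alpha_j$ which span $V$.
\end{enumerate}
This space contains $\cJ(V)$. It is stable under all $|[a,b]$, because the zeros of $\vartheta(Nz)$ are the $N$-torsion points. Put $c_\phi(y):=\chi(\phi,0,y)$. Then
\begin{equation}\label{shift}
q^{r^2/2}\chi(\phi,r,y+r)=c_{\phi|[r,0]}(y),\qquad h_r(\phi)=h_0(\phi|[r,0]).
\end{equation}

\begin{defn}
Let $0\ne\alpha\in V$ and $a,b\in\Q\alpha$. A \textbf{residue} of $\phi\in\cE(V)$ is the coefficient of a negative power of $\varepsilon$ in $(\phi|[a,b])(z+\varepsilon\alpha)$, where $z\in\alpha^\perp_\C$. It lies in $\cE(\alpha^\perp)$. A \textbf{complete residue} is an element of $\Mer$ obtained by taking residues $\dim V$ times.
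\end{defn}

The operators $|[a,b]$ with $a,b\in\alpha^\perp$ commute with taking coefficients in $\varepsilon$. So, up to roots of unity, the complete residues are the coefficients with all exponents negative in the iterated Laurent expansions of the functions $\phi|[a,b]$ $(a,b\in V)$ at $z=0$, in orthogonal coordinates. In particular $\phi$ and $\phi|[a,b]$ have the same complete residues, up to roots of unity.

\begin{lemma}\label{wall}
Let $\phi\in\cE(V)$.

\emph{(1)} We have $c_\phi(y)\to0$ as $|y|\to\infty$.

\emph{(2)} For $0\ne\alpha\in V$ there are finitely many $F_i\in S(\Q\alpha)$ and residues $\phi_i\in\cE(\alpha^\perp)$ of $\phi$ such that, for $a\in\Q\alpha$ and generic $y\in\alpha^\perp_\R$,
\[
c_\phi(y+a-0\alpha)-c_\phi(y+a+0\alpha)=q^{a^2/2}\sum_iF_i(a)\,c_{\phi_i}(y).
\]

\emph{(3)} The function $c_\phi$ is a finite sum of terms $k\,c_{[C]\otimes F}$, with $F\in S(V)$ and $k$ a complete residue of $\phi$.
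\end{lemma}

\begin{proof}
(1) Shrink $L$ so that $(\alpha_j,L)\subset\Z$. The chambers cut out by the walls are bounded, and there are finitely many of them modulo $L$. For $y$ fixed in a chamber and $\lambda\in L$, the value $c_\phi(y+\lambda)$ is the mean of $q^{\lambda^2/2}\e((\lambda,z))\phi(z)$ over $z\in V_\R+y\tau$. This tends to $0$ as $|\lambda|\to\infty$.

(2) We may assume that $\alpha\in L$. Write $a=s\alpha$, and apply the residue theorem to the $1$-periodic function $\zeta\mapsto\phi(z+\zeta\alpha)$. The jump is the mean over $z\in\alpha^\perp_\R+y\tau$ of
\[
2\pi i\sum_{s'\in\Q/\Z}\operatorname*{Res}_{\varepsilon=0}\ q^{a^2/2}\,\e(\varepsilon(a,\alpha))\,(\phi|[s\alpha,s'\alpha])(z+\varepsilon\alpha).
\]
There is an $N$ such that the poles have order at most $N$ and occur only for $s,s'\in\frac1N\Z$. For such $s'$, the function $\phi|[s\alpha,s'\alpha]$ has period $N$ in $s$. Expanding $\e(\varepsilon(a,\alpha))$ gives the claim.

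(3) We use induction on $\dim V$, the case $V=0$ being trivial. Choose $\kappa\in V$ transversal to all walls, and orient their normals so that $(\alpha,\kappa)>0$. By (1), for generic $y$ the value $c_\phi(y)$ is the sum of the jumps along the ray $y+\R_{>0}\kappa$. In (2), replace $c_{\phi_i}$ by a term $k\,c_{[C']\otimes F'}$. The wall $a+\alpha^\perp$, met at $y+t\kappa$, then contributes the sum of $k\,(F_i\otimes F')(x)q^{x^2/2}$ over $x\in y+t\kappa+C'$. Summing over the parallel walls gives $k\,c_{[C]\otimes F}(y)$, where $C=C'+\R_{\ge0}\kappa$ and $F=F_i\otimes F'$.
\end{proof}

\begin{lemma}\label{rational}
A function $\phi\in\cE(V)$ lies in $\cJ(V)$ if and only if its complete residues lie in $K$.
\end{lemma}

\begin{proof}
If $\phi$ is the function \eqref{quotient}, then $\phi|[a,b]$ is a quotient of products of theta series with rational characteristics. Their Taylor coefficients at $z=0$ lie in $K$, and hence so do the iterated Laurent coefficients of the quotient.

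Conversely, let $\phi\in\cE(V)$. Add vectors $\alpha_j$ until $B$ is positive definite. The theta decomposition of $\phi\prod_j\vartheta((\alpha_j,z))$ gives $\phi=\sum_\mu k_\mu\phi_\mu$ with $k_\mu\in\Mer$, where the $\phi_\mu$ are of the form \eqref{quotient} and are linearly independent over $\Mer$. By Lemma \ref{wall}(3) and \eqref{shift}, an element of $\cE(V)$ whose complete residues vanish has no non-zero Fourier coefficient, so it is zero. Hence the $k_\mu$ are the unique solution of the linear system obtained by taking complete residues. If those of $\phi$ lie in $K$, then this system is defined over $K$, and $k_\mu\in K$.
\end{proof}

Thus the spaces $\cJ(V)$ are stable under $|[a,b]$ and under taking residues. Any chamber can be reached from $y=r$ by crossing finitely many walls. So Lemma \ref{wall}(2) and induction show that, for $\phi\in\cJ(V)$,
\begin{equation}\label{chambers}
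\chi(\phi,r,y)-q^{-r^2/2}h_r(\phi)\in\sum_{s\in\Q}\ \sum_{m<\dim V}q^s\cF_m.
\end{equation}

\section{The Fourier coefficients and balanced cones}

For $0\ne b\in V$ write $\theta_b:=\theta_{\Q b}$, and define
\[
\partial_b\colon M(V)\to M(b^\perp),\qquad\partial_b(f\otimes F):=(f_b-f_{-b})\otimes\theta_bF.
\]
We have $\partial_{-b}=-\partial_b$. If $C$ is simplicial with generators $b_1,\dots,b_n$, then $\partial_{b_j}([C]\otimes F)=[C/b_j]\otimes\theta_{b_j}F$. For $b$ parallel to no $b_j$, the map $\partial_b$ kills $[C]\otimes F$.

\begin{defn}
An element $\xi\in M(V)$ is \textbf{balanced} if $\partial_b\xi=0$ for all $b$. The balanced elements form a subspace $\Bal(V)$.
\end{defn}

In one variable, this condition is the linear relation between theta series in \cite[Lemma 5.1]{BCR}. The aim of this section is the following.

\begin{proposition}\label{balanced}
We have $h_0(\cJ(V))=\Psi(\Bal(V))$. Hence $\cF_n=\sum_{\dim V=n}\Psi(\Bal(V))\subset\cP_n$.
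\end{proposition}

\subsection{From Jacobi forms to cones}

\begin{lemma}\label{decay}
Let $\xi\in\tM(V)$, with image $\bar\xi\in M(V)$.

\emph{(1)} If $c_\xi=0$, then $\bar\xi=0$.

\emph{(2)} If $c_\xi(y)\to0$ as $|y|\to\infty$, then $\bar\xi$ is balanced and $E(\xi;t)=I(\sigma(\xi);t)$.
\end{lemma}

\begin{proof}
Both parts are trivial for $V=0$, and we use induction.

(1) By \eqref{jump} and the independence of the $F_{\nu,i}$, each $c_{\xi_{\nu,i}}$ is a finite linear combination of jumps of $c_\xi$. So it vanishes, and $(j_\nu\otimes1)\bar\xi=0$ for all $\nu$ by induction. Now apply Lemma \ref{cones}(1).

(2) Write $\xi=\sum f\otimes F$, and let $y$ be generic with projection $y'$ to $b^\perp$. By dominated convergence, $c_\xi(y-tb)$ tends to $c_\eta(y')$ as $t\to\infty$, where $\eta=\sum f_b\otimes\theta_bF$. Thus $c_\eta=0$, and $\bar\eta=0$ by (1). Applying this to $b$ and $-b$ gives $\partial_b\bar\xi=0$.

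As combinations of jumps, the $c_{\xi_{\nu,i}}$ also tend to $0$ at infinity. Hence $E(\xi_{\nu,i};t)=I(\sigma(\xi_{\nu,i});t)$. Dominated convergence gives $E(\xi;0^+)=0$, and it remains to integrate \eqref{ode}.
\end{proof}

Let $\phi\in\cJ(V)$. By Lemmas \ref{wall} and \ref{rational}, we have $c_\phi=c_\xi$ for some $\xi\in\tM(V)$, and this function tends to $0$. Lemma \ref{decay}(2) gives $\bar\xi\in\Bal(V)$ and
\begin{equation}\label{hzero}
h_0(\phi)=E(\xi;\infty)=\Psi(\bar\xi).
\end{equation}
This is one inclusion in Proposition \ref{balanced}.

\subsection{From cones to Jacobi forms}
Let $\bar\xi=\sum_i[C_i]\otimes F_i$ be balanced, with $C_i$ simplicial. By \eqref{hzero}, it suffices to find a lift $\xi\in\tM(V)$ and a form $\phi\in\cJ(V)$ with $c_\phi=c_\xi$.

We use the flipping of cones from \cite{La}. Let $\kappa\in V_\R$ be orthogonal to no generator of any $C_i$. If $C$ has generators $b_j$ and $s_j:=\sgn(\kappa,b_j)$, let $[C]^\kappa$ be $\prod_js_j$ times the cone generated by the $s_jb_j$. Then $\xi^\kappa:=\sum_i[C_i]^\kappa\otimes F_i$ is a lift of $\bar\xi$.

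We claim that $c:=c_{\xi^\kappa}$ does not depend on $\kappa$. Let $\kappa$ cross a single hyperplane $b^\perp$ at a generic point $\kappa'$, in the direction of $b$. Only the cones with a generator on the ray $\pm\R_{>0}b$ are affected. The function $c_{\xi^\kappa}(y)$ changes by $c_\eta(y')$, where $y'$ is the projection of $y$ to $b^\perp$ and
\[
\eta=\sum\pm\,[C_i/b]^{\kappa'}\otimes\theta_bF_i\in\tM(b^\perp),
\]
summed over these cones. The image of $\eta$ in $M(b^\perp)$ is $\partial_b\bar\xi=0$. Expanding $\eta$ in a $\Q$-basis of $S_K(b^\perp)$ and using Lemma \ref{cones}(2), we get $\eta=0$. This proves the claim.

After flipping, we may assume that all generators have positive inner product with a fixed vector $\kappa_0$. Choose lattices $L\subset\Lambda$, with $L$ even, such that each $F_i$ is supported on $\Lambda$ and is polynomial on the cosets of $L$. Fix $i$. Let $b_1,\dots,b_n$ generate $C_i$, and let $\alpha_1,\dots,\alpha_n\in L$ be positive multiples of the vectors of the dual basis. For $s\in\{\pm1\}^n$, let $L_s$ be the set of $\lambda\in L$ with $(\lambda,b_j)\ge0$ if $s_j=1$ and $(\lambda,b_j)<0$ if $s_j=-1$. For $x\in\Lambda$ consider
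\begin{equation}\label{rationalfn}
R_{i,x}(z):=\Big(\prod_js_j\Big)\sum_{\lambda\in L_s}F_i(x+\lambda)\,\e(-(\lambda,z)).
\end{equation}
This converges if $-\operatorname{Im}z$ lies in the open cone generated by the $s_jb_j$. Write $\lambda=\lambda_0+\sum_jk_j\alpha_j$ with $\lambda_0\in\sum_j[0,1)\alpha_j$ and $k_j\in\Z$. For a polynomial $p$, the series $\sum_{k\ge0}p(k)X^k$ and $-\sum_{k<0}p(k)X^k$ represent the same rational function. Hence \eqref{rationalfn} continues to a meromorphic function which does not depend on $s$. It has denominator $\prod_j(1-\e(-(\alpha_j,z)))^N$ for a fixed $N$. Its numerator is a combination of a fixed finite set of exponentials, with coefficients of polynomial growth in $x$.

Therefore the Appell--Lerch sum
\[
\phi(z):=\sum_i\sum_{x\in\Lambda}q^{x^2/2}R_{i,x}(z-x\tau)
\]
converges locally uniformly once its poles are cleared, and it has property (2) in the definition of $\cE(V)$. Let $z\in V_\R+y\tau$ with $y$ generic. Expand the term indexed by $i$ and $x$ using \eqref{rationalfn}, where $s$ gives the signs of the coordinates of $x-y$ in the basis $b_j$. The coefficient of $\e(-(\lambda,z))$ in $\phi$ is then
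\[
\sum_i\sum_{x\in\Lambda}[C_i]^\kappa(x-y)\,F_i(x+\lambda)\,q^{x^2/2+(\lambda,x)},\qquad\kappa:=\lambda+\varepsilon\kappa_0,
\]
for small $\varepsilon>0$. By the claim, we obtain
\[
\phi(z)=\sum_{\lambda\in L}c(y+\lambda)\,q^{-\lambda^2/2}\,\e(-(\lambda,z)).
\]
This shows that $\phi|[\lambda,\mu]=\phi$ for $\lambda,\mu\in L$. So $\phi\in\cE(V)$, and $c_\phi=c$.

It remains to examine the complete residues. We have
\[
(\phi|[a,b])(z)=\e(-(a,z))\sum_{i,x}q^{(x^2-a^2)/2}R_{i,x}(z+(a-x)\tau+b).
\]
A term with $x\ne a$ has fewer than $n$ polar hyperplanes through $z=0$. Taking a residue either gives zero or lowers this number, so such a term does not contribute. The terms with $x=a$ depend on $\tau$ only through the coefficients of the $F_i$, which lie in $K$. Thus $\phi\in\cJ(V)$ by Lemma \ref{rational}. This completes the proof of Proposition \ref{balanced}.\qed

\section{Proof of Theorem \ref{relations}}\label{sec:indep}

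\subsection{The field $\cM$}
In this section estimates refer to $\tau\to0$. We call a function \emph{moderate} if it is $O(|\tau|^{-N})$ for some $N$, and \emph{small} if it is $O(e^{-\varepsilon/|\tau|})$ for some $\varepsilon>0$. Let $\Sigma$, $\Sigma_+$, and $\Sigma_-$ be the sectors where $\arg\tau$ lies in $[\frac\pi6,\frac{5\pi}6]$, $[\frac\pi6,\frac\pi3]$, and $[\frac{2\pi}3,\frac{5\pi}6]$, respectively.

Let $\cO$ be the ring of germs at $0$ of moderate holomorphic functions on the sector $-\frac{5\pi}6<\arg\tau<\frac{11\pi}6$ in the Riemann surface of the logarithm. Put $\tq:=\e(-1/\tau)$. Let $\cT$ be the ring of germs on $\Sigma$ generated by $\cO$ and by the convergent Laurent series in $\tq^{1/N}$ $(N\ge1)$ with finite principal part. Writing $k\in\cT$ in terms of these generators gives an expansion $k=\sum_\lambda c_\lambda\tq^\lambda$ with $c_\lambda\in\cO$.

\begin{defn}
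The field $\cM$ consists of the elements of $\Mer$ whose germ lies in the field of fractions of $\cT$.
\end{defn}

The functions $\tau^{1/2}$ and $q^s$ lie in $\cO$. Quasimodular forms lie in $\cT$, by their expansion at the cusp $0$. So does every mock modular form of weight $\frac12$ with cuspidal shadow. Indeed, it is the sum of $\tau^{-1/2}$ times a Laurent series in $\tq^{1/N}$ and an integral $\int_0^{i\infty}g(w)(w+\tau)^{-1/2}dw$ with $g$ a cusp form. Rotating the path shows that this integral lies in $\cO$.

By Lemma \ref{integral} and the product formula, Theorem \ref{relations} follows from the next statement.

\begin{proposition}\label{independent}
The map $I\colon\cM\otimes_\C T(U)\to\Mer$ is injective.
\end{proposition}

We use the following classical uniqueness principle.

\begin{lemma}\label{unique}
Let $h$ be a moderate holomorphic germ on $-\frac{5\pi}6<\arg\tau\le\frac\pi3$ which is small on $\Sigma_+$. Then $h=0$. The same holds for $\frac{2\pi}3\le\arg\tau<\frac{11\pi}6$ and $\Sigma_-$.
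\end{lemma}

\begin{proof}
Put $\zeta=1/\tau$. For large $N$ and $R$, the function $\zeta^{-N}h$ is bounded on the half-plane $\operatorname{Re}(e^{-\pi i/4}\zeta)\ge R$. It decays exponentially along one end of the boundary line. The Poisson integral of $\log|\zeta^{-N}h|$ is therefore $-\infty$, so $h=0$. The second case is symmetric.
\end{proof}

\subsection{The iterated integrals at the cusp $0$}
The space $U$ is spanned by the series
\[
g(w)=\sum_mm^{k+1}f(m)e^{\pi im^2w}.
\]
Here $k\ge0$, the function $f$ is periodic and supported on a lattice in $\sqrt d\,\Q$ for a squarefree $d\ge1$, and $f(-m)=(-1)^{k+1}f(m)$. For each pair $(d,k)$ we choose a basis of the space of such $f$, and we call the resulting series \emph{letters}. It suffices to prove that the integrals $I(u)$ are independent over $\cT$, where $u$ runs over the words of length at most $n$ in finitely many letters $g_a$. We denote the data of $g_a$ by $d_a,k_a,f_a$.

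Poisson summation gives
\[
\sum_mf(m)e^{\pi im^2w}\e(mz)=w^{-1/2}\sum_m\widehat f(m)e^{-\pi i(m-z)^2/w}.
\]
The map $f\mapsto\widehat f$ is linear and injective. The function $\widehat f$ is again periodic, supported on a lattice in $\sqrt d\,\Q$, and of the same parity as $f$. Differentiating $k+1$ times at $z=0$, we find
\begin{equation}\label{poisson}
g(w)=w^{-3/2}\sum_m\widehat f(m)P_k(m,1/w)\,e^{-\pi im^2/w}.
\end{equation}
Here $P_k(m,X)$ is a polynomial, equal to $m^{k+1}X^k$ plus terms of lower degree in $m$. The terms with $m$ and $-m$ in \eqref{poisson} are equal.

We work in the algebra generated by non-commuting variables $X_a$, modulo words of length greater than $n$. The coefficient of a word $u$ in an element $Y$ is written $Y_u$. Put $\mathbf I:=\sum_uI(u)X_u$.

\begin{lemma}\label{factor}
There are holomorphic functions $J_\pm$ on $\H$ and $R$ on $\C\setminus i\R_{\ge0}$, with values in this algebra and with constant term $1$, which have the following properties.

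\emph{(1)} The coefficients of $J_\pm$ lie in $\cT$, and $J_\pm-1$ is small on $\Sigma$.

\emph{(2)} For fixed $\tau$ and $m\to+\infty$, the coefficient of $\tq^{m^2/2}$ in $(J_+-J_-)_a$ is
\[
2\tau^{-1/2}\widehat f_a(m)\left((m/\tau)^{k_a}+O(m^{k_a-1})\right).
\]

\emph{(3)} The function $R$ is moderate on each closed sector avoiding $i\R_{>0}$, and $R=\mathbf IJ_\pm^{-1}$ on $\Sigma_\pm$.
\end{lemma}

\begin{proof}
Fix $\tau\in\H$ and put $w=\tau+it^2$. The set of $t\in\C$ with $w\in\H$ is star-shaped. On it, consider the equation $dY=\Omega Y$ with $\Omega:=\sum_aX_ag_a(w)\,dt$. Then $\mathbf I$ is its parallel transport from $t=0$ to $t=+\infty$.

We pass to the coordinate $s:=t/\sqrt w$, for which $1/w=(1-is^2)/\tau$ and $ds=\tau w^{-3/2}dt$. By \eqref{poisson},
\begin{equation}\label{form}
g(w)\,dt=\frac1\tau\sum_m\widehat f(m)\,P_k\!\left(m,\frac{1-is^2}\tau\right)\tq^{m^2/2}e^{-\pi m^2s^2/\tau}\,ds.
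\end{equation}
Write $\Omega=\Omega^0+\Omega^1$, where $\Omega^0$ collects the terms with $m=0$. The solution $Y^0$ of $dY^0=\Omega^0Y^0$ with $Y^0=1$ at $s=0$ is a polynomial in $s$ and $1/\tau$, and so is its inverse. Substituting $Y=Y^0Z$ gives $dZ=\Omega'Z$, where $\Omega':=(Y^0)^{-1}\Omega^1Y^0$.

On the line $s=\rho\sqrt\tau$ $(\rho\in\R)$ we have $-1/w=-1/\tau+i\rho^2$. Let $J_\pm$ be the transport for $\Omega'$ along this line from $\rho=0$ to $\rho=\pm\infty$. We integrate \eqref{form} term by term. Each coefficient of $J_\pm-1$ is then a polynomial in $\tau^{\pm1/2}$ whose coefficients are convergent power series in $\tq^{1/N}$ without constant term. This proves (1). The coefficient in (2) equals
\[
2\tau^{-1/2}\widehat f_a(m)\int_\R P_{k_a}(m,\tau^{-1}-i\rho^2)\,e^{-\pi m^2\rho^2}d\rho,
\]
which has the stated behavior.

For (3), lift the imaginary axis $w=iy$ $(0<y<\infty)$ to the path $t=\sqrt{y+i\tau}$, using the principal root. This makes sense for every $\tau\notin i\R_{\ge0}$. Let $T_0$ be the transport for $\Omega'$ from $y=0$ to $y=1$, and let $T_\infty$ be the transport for $\Omega$ from $y=1$ to $y=\infty$. Set
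\[
R:=T_\infty\cdot Y^0|_{y=1}\cdot T_0.
\]
On this path $dt=dy/(2\sqrt{y+i\tau})$. The series $g_a(iy)$ decays exponentially as $y\to\infty$, and its part with $m\ne0$ in \eqref{poisson} is $O(e^{-\varepsilon/y})$ as $y\to0$. Neither of them depends on $\tau$. Hence $R$ is holomorphic. On a closed sector avoiding $i\R_{>0}$ we have $|y+i\tau|\gg|\tau|$, so $R$ is moderate there.

As $y\to0$, we have $s\sim\pm\sqrt{\tau/y}$ for $\tau\in\Sigma_\pm$. So the path starts at the end $\rho=\pm\infty$, and it finishes at $t=+\infty$. We deform it into the path which follows the line $s=\rho\sqrt\tau$ to $0$ and then the positive $t$-axis. Near their ends, the two paths are vertical lines in the coordinate $-1/w$, respectively $w$. The forms $\Omega'$, respectively $\Omega$, decay exponentially between these lines, so the deformation is allowed. It gives $R=\mathbf IJ_\pm^{-1}$.
\end{proof}

\subsection{Proof of Proposition \ref{independent}}
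We prove the following by induction on $n$.

\smallskip
$(*_n)$ \emph{If $c_u\in\cO$ and $\sum_{|u|\le n}c_uI(u)$ is small on $\Sigma_+\cup\Sigma_-$, then all $c_u$ vanish.}
\smallskip

First note what $(*_n)$ implies. Suppose that $\sum_{|u|\le n}k_uI(u)=0$ with $k_u=\sum_\lambda c_{u,\lambda}\tq^\lambda\in\cT$, and let $\lambda$ be least such that some $c_{u,\lambda}\ne0$. The $I(u)$ are moderate on $\Sigma_\pm$ by Lemma \ref{factor}. So $\sum_uc_{u,\lambda}I(u)$ is small there, contradicting $(*_n)$. Hence all $c_{u,\lambda}$ vanish. In particular the statements $(*_n)$ imply the proposition.

Now let $c_u$ be as in $(*_n)$. By Lemma \ref{factor}, the sum $\sum_uc_uR_u$ is small on $\Sigma_+$ and on $\Sigma_-$. By Lemma \ref{unique}, it vanishes on both. Analytic continuation inside $\Sigma$ then gives the two identities
\[
\sum_uc_u\,(\mathbf IJ_+^{-1})_u=0=\sum_uc_u\,(\mathbf IJ_-^{-1})_u\qquad\text{on }\Sigma.
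\]
This settles $n=0$. For $n\ge1$, their difference is a relation over $\cT$ between the $I(u)$ with $|u|\le n-1$. If $|u|=n-1$, then the coefficient of $I(u)$ in it is $-\sum_ac_{ua}(J_+-J_-)_a$. By $(*_{n-1})$, every $\tq$-coefficient of this expression vanishes. Lemma \ref{factor}(2) gives, for fixed $\tau$ and $m\to\infty$,
\[
\sum_ac_{ua}(\tau)\,\widehat f_a(m)\left((m/\tau)^{k_a}+O(m^{k_a-1})\right)=0.
\]
Fix $d$, and suppose that $c_{ua}(\tau)\ne0$ for some $a$ with $d_a=d$. Let $k$ be the largest $k_a$ among such $a$. We let $m$ tend to infinity in $\sqrt d\,\Q$ along each residue class modulo a common period. This gives $\sum_ac_{ua}(\tau)\widehat f_a=0$, summed over the $a$ with $(d_a,k_a)=(d,k)$. But these $f_a$ are linearly independent, a contradiction. Thus $c_u=0$ for $|u|=n$, and $(*_{n-1})$ applies to the remaining terms.\qed

\section{Proof of Theorem \ref{main}}

The homological method of this section is modeled on the theory of scissors congruence developed by Dupont and Sah; see \cite{Du}. The complex below is a version of the Lusztig exact sequence used there, with coefficients twisted by the maps $\theta_W$.

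\subsection{A resolution of the balanced elements}
For a space $W$, let $\ori(W)$ be the one-dimensional $\Q$-vector space spanned by its orientations. The orthogonal group $\Or(W)$ acts on it by the determinant. Put
\[
\cC^k(V):=\bigoplus_{W\subset V,\ \dim W=k}\ori(W)\otimes M(W^\perp),\qquad d(o\otimes\xi):=\sum_{\Q b\subset W^\perp}(o\wedge b)\otimes\partial_b\xi.
\]
The map $d$ commutes with $\Or(V)$. On a simplicial cone, the two terms of $d^2$ belonging to a pair of generators cancel. So $\cC^\bullet(V)$ is a complex, with $\cC^0(V)=M(V)$ and $H^0=\Bal(V)$.

\begin{lemma}\label{exact}
We have $H^k(\cC^\bullet(V))=0$ for $k\ge1$.
\end{lemma}

\begin{proof}
We use induction on $\dim V$. Fix $0\ne\kappa\in V$. The summands with $\kappa\in W$ form a subcomplex isomorphic to $\cC^{\bullet-1}(\kappa^\perp)$.

If $\kappa\notin W$, let $\kappa_W\ne0$ be the projection of $\kappa$ to $W^\perp$. The hyperplanes of $W^\perp$ which do not contain $\kappa_W$ are the spaces $H\cap W^\perp$, where $H\supset W$ is a hyperplane of $V$ with $\kappa\notin H$. Lemma \ref{cones}(1) therefore gives
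\[
M(W^\perp)\cong\bigoplus_{H\supset W,\ \kappa\notin H}M(H\cap W^\perp)\otimes_\C S(H^\perp).
\]
Apply $d$ to a term with cone $C'+\R_{\ge0}\kappa_W$, where $C'$ is simplicial in $H\cap W^\perp$. The generator $\kappa_W$ contributes to the subcomplex. A generator $b$ of $C'$ contributes the cone $C'/b+\R_{\ge0}\kappa_{W+\Q b}$, and $\theta_b$ does not involve the factor $S(H^\perp)$. So the quotient complex is $\bigoplus_{H\not\ni\kappa}\cC^\bullet(H)\otimes S(H^\perp)$.

By induction and the long exact sequence, $H^k=0$ for $k\ge2$, and $H^1$ is the cokernel of
\[
\bigoplus_{H\not\ni\kappa}\Bal(H)\otimes S(H^\perp)\longrightarrow\Bal(\kappa^\perp).
\]
On the summand $H=\kappa^\perp$ this map is $\xi\otimes F\mapsto\theta(F)\xi$. It is onto because $K$ is a field.
\end{proof}

\subsection{Homology of rational orthogonal groups}
A module over a discrete group is called \emph{acyclic} here if all of its homology groups vanish, including $H_0$. We need the following result.

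\begin{theorem}[{\cite[Theorem 2.1]{BY}}]\label{by}
Let $\mathbf G$ be a connected, simply connected, absolutely almost simple group over a number field $k$. Then the natural map from the continuous cohomology $H^*_{\mathrm{ct}}(\mathbf G(k\otimes\R),\R)$ to $H^*(\mathbf G(k),\R)$ is an isomorphism.
\end{theorem}

We only use the case where $\mathbf G(k\otimes\R)$ is compact, for which see also \cite[Chapter XIII]{BW}.

\begin{lemma}\label{acyclic}
If $\dim W\ne0,2$, then $\ori(W)$ is an acyclic $\Or(W)$-module.
\end{lemma}

\begin{proof}
This is clear for $\dim W=1$. For $\dim W\ge3$, the group of rational points of $\Spin(W)$ is a group $\mathbf G(k)$ as in Theorem \ref{by}, or a product of two such groups. In each case $\mathbf G(k\otimes\R)$ is compact. So its rational homology vanishes in positive degrees, and the same holds for its image $\Or'\subset\Or(W)$, which is a quotient by $\{\pm1\}$. The group $\Or'$ is the common kernel of the determinant and the spinor norm. Hence $\Or(W)/\Or'$ is abelian of exponent two, and
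\[
H_*(\Or(W),\ori(W))=H_*(\Or(W)/\Or',\ori(W))=0.\qedhere
\]
\end{proof}

The exceptional dimension two is the source of the angles. For a plane $W$, let $P(W)$ be the $\Q$-vector space with basis the lines of $W$, tensored with $\ori(W)$. Let $P^0(W)$ be the kernel of the degree map $P(W)\to\ori(W)$. Fix an orientation $o$ and write $\langle\ell,\ell'\rangle:=([\ell]-[\ell'])\otimes o$. Sending $\langle\ell,\ell'\rangle$ to the oriented angle from $\ell$ to $\ell'$ defines an $\Or(W)$-invariant surjection $\angle\colon P^0(W)\to A(W)$.

\begin{lemma}\label{angles}
The map $\angle$ induces an isomorphism $H_0(\Or(W),P^0(W))\cong A(W)$.
\end{lemma}

\begin{proof}
We compute in the coinvariants. For $g\in\SO(W)$ we have $\langle\ell,\ell'\rangle=\langle g\ell,g\ell'\rangle$. So $\langle\ell,g\ell\rangle$ is independent of $\ell$ and additive in $g$. Let $s$ and $s'$ be the reflections with axes $\ell$ and $\ell'$. Applying $s'$ gives $\langle\ell,\ell'\rangle=\langle\ell',s'\ell\rangle$, and hence $2\langle\ell,\ell'\rangle=\langle\ell,s's\ell\rangle$. Thus $\SO(W)\otimes\Q$ maps onto the coinvariants. The composite with $\angle$ is the rotation angle, which is injective on $\SO(W)\otimes\Q$.
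\end{proof}

Let $\cA_n:=\bigoplus_VH_0(\Or(V),M(V))$, summed over the isometry classes of spaces of dimension $n$.

\begin{proposition}\label{formal}
There is an exact sequence of $K$-vector spaces
\[
\bigoplus_V\Bal(V)\longrightarrow\cA_n\overset{\delta}{\longrightarrow}\A\otimes_\Q\cA_{n-2}\longrightarrow0,
\]
in which $\delta([C]\otimes F)=\sum_{\dim G=2}\angle G\otimes([C/G]\otimes\theta_GF)$ for simplicial $C$.
\end{proposition}

\begin{proof}
Fix $V$, and write $H_*$ for the homology of $\Or(V)$. Let $Z^k\subset\cC^k$ be the kernel of $d$. By Lemma \ref{exact}, the sequences $0\to Z^k\to\cC^k\to Z^{k+1}\to0$ are exact for all $k\ge0$. In particular
\[
\Bal(V)\to H_0(M(V))\to H_0(Z^1)\to0
\]
is exact, and we have to compute $H_0(Z^1)$.

The module $\cC^k$ is a sum of modules induced from the groups $\Or(W)\times\Or(W^\perp)$. By Shapiro's lemma, the K\"unneth formula, and Lemma \ref{acyclic}, it is acyclic for $k\ne0,2$. Descending induction shows that $Z^k$ is acyclic for $k\ge3$. Hence $Z^2\subset\cC^2$ induces an isomorphism on homology.

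For $\eta$ in the summand of $\cC^1$ belonging to a line $\ell$, put $p(\eta):=\sum_{W\supset\ell}[\ell]\otimes(d\eta)_W$, where $W$ runs over planes. We obtain a commutative diagram of $\Or(V)$-modules with exact rows:
\[
\begin{CD}
0@>>>Z^1@>>>\cC^1@>>>Z^2@>>>0\\
@.@VVV@VV{p}V@VVV\\
0@>>>\bigoplus_WP^0(W)\otimes M(W^\perp)@>>>\bigoplus_WP(W)\otimes M(W^\perp)@>>>\cC^2@>>>0.
\end{CD}
\]
The lower middle term is a sum of modules induced from the stabilizers of pairs $\ell\subset W$. In such a stabilizer the reflection in $\ell^\perp$ is central and acts by $-1$. So both middle terms are acyclic, and the left vertical map induces an isomorphism on homology. By Lemma \ref{angles},
\[
H_0(Z^1)\cong\bigoplus_{W\bmod\Or(V)}A(W)\otimes H_0(\Or(W^\perp),M(W^\perp)).
\]
Isometry classes of pairs $W\subset V$ correspond to pairs of isometry classes $(W,W^\perp)$. So the sum over $V$ is $\A\otimes\cA_{n-2}$.

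Finally, let $G$ be the face of $C$ generated by $b_1$ and $b_2$. Its contribution to $p(d([C]\otimes F))$ is $([\Q b_1]-[\Q b_2])\otimes(b_1\wedge b_2)\otimes[C/G]\otimes\theta_GF$. This gives the formula for $\delta$.
\end{proof}

\subsection{Passing to $q$-series}
Products of cones make $\cA:=\bigoplus_n\cA_n$ a graded commutative $K$-algebra, and $\Psi\colon\cA\to\cP$ is a surjective homomorphism. By Theorem \ref{relations}, its kernel $\cN$ is the kernel of $\sigma$, which is graded. The map $\delta$ is a derivation, because a two-dimensional face of $C\times C'$ either lies in one factor or has a right angle.

\begin{lemma}\label{descent}
We have $\delta(\cN)=\A\otimes\cN$.
\end{lemma}

\begin{proof}
Fix a $\Q$-linear map $\lambda\colon\A\to\Q$. We first show that there is a $\C$-linear map $\Lambda\colon U\otimes U\to K$ with
\begin{equation}\label{functional}
\Lambda(\sigma(G,F))=\lambda(\angle G)\,\theta(F)
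\end{equation}
for every pointed cone $G$ in a plane $W$ and every $F\in S(W)$.

For $s,t\in\Q_{>0}$, let $\beta_{s,t}\in\A$ be $\arctan\sqrt{s/t}$, regarded as an angle in the plane with Gram matrix $\operatorname{diag}(s,t)$. Define a linear map $\Lambda'$ from $U\otimes U$ to formal $q$-series by
\[
\Lambda'\Big(\sum_{s,t>0}a(s,t)\sqrt{st}\,e^{\pi i(sw_1+tw_2)}\Big):=\sum_{s,t>0}a(s,t)\,\lambda(\beta_{s,t})\,q^{(s+t)/2}.
\]
Let $b$ be a unit vector along an edge of $G$, with inner normal $\nu$. Let $x\in W$, and put $s=(\nu,x)^2$ and $t=(b,x)^2$. If $st\ne0$, then $W$ has a basis with Gram matrix $\operatorname{diag}(s,t)$. The term of \eqref{symbol} given by $x$ and this edge is sent to
\[
F(x)\,\lambda\!\left(\arctan\frac{(\nu,x)}{(b,x)}\right)q^{x^2/2}.
\]
Modulo $\pi$, the arctangent is the angle from the edge to $x$, measured in the direction of $\nu$. If $st=0$ and $x\ne0$, then this angle lies in $\Q\pi$, and the term of \eqref{symbol} is zero as well. The angles from the two edges add up to $\angle G$. Therefore
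\[
\Lambda'(\sigma(G,F))=\lambda(\angle G)\big(\theta(F)-F(0)\big).
\]
Consequently, if $\sum_i\sigma(G_i,F_i)=0$, then $\sum_i\lambda(\angle G_i)\theta(F_i)$ is constant. It is also a sum of quasimodular forms of positive weights, so it is zero. This proves that $\Lambda$ exists.

Now group the flags in \eqref{symbol} according to their two-dimensional face $G$. Writing $F=\sum F'\otimes F''$, with $F'$ on $G^\perp$ and $F''$ on the span of $G$, we get
\[
\sigma(C,F)=\sum_{\dim G=2}\ \sum\sigma(C/G,F')\otimes\sigma(G,F'').
\]
By \eqref{functional}, it follows that $\sigma((\lambda\otimes1)\delta\xi)=(1\otimes\Lambda)\sigma(\xi)$ for $\xi\in\cA_n$ and $n\ge2$. Since $\lambda$ was arbitrary, $\delta(\cN)\subset\A\otimes\cN$.

For the reverse inclusion, we show by induction on $m$ that $a\otimes\xi\eta\in\delta(\cN)$ for all $a\in\A$, $\xi\in\cA$, and $\eta\in\cN\cap\cA_m$. By Proposition \ref{formal}, there is a $\xi'\in\cA$ with $\delta\xi'=a\otimes\xi$. Write $\delta\eta=\sum_ia_i\otimes\eta_i$ with $\eta_i\in\cN\cap\cA_{m-2}$; this sum is empty for $m<2$. Then
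\[
a\otimes\xi\eta=\delta(\xi'\eta)-\sum_ia_i\otimes\xi'\eta_i.
\]
The right-hand side lies in $\delta(\cN)$, since $\cN$ is an ideal. Taking $\xi=1$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{descent}, the map $\delta$ descends to a derivation of $\cP=\cA/\cN$ with values in $\A\otimes\cP$. It is unique because simplicial cones span $\St(V)$. By Proposition \ref{formal} it maps $\cP_n$ onto $\A\otimes\cP_{n-2}$, and by Proposition \ref{balanced} it vanishes on $\cF_n$.

Suppose that $\xi\in\cA_n$ and $\delta\Psi(\xi)=0$. Then $\delta\xi\in\A\otimes\cN$. So $\delta\xi=\delta\eta$ for some $\eta\in\cN$, which we may take of degree $n$. By Proposition \ref{formal}, the class $\xi-\eta$ is a sum of balanced elements. Hence $\Psi(\xi)=\Psi(\xi-\eta)\in\cF_n$ by Proposition \ref{balanced}. The last assertion of the theorem follows because $\cP=\bigoplus_n\cP_n$.
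\end{proof}

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{ranktwo}]
Let $f\in\cP\setminus\cF$, and choose a linear map $\lambda\colon\A\to\Q$ with $(\lambda\otimes1)\delta f\ne0$. By Theorem \ref{relations}, the ring $\cM\cP$ is isomorphic to $\cM\otimes_K\cP$. So $(\lambda\otimes1)\delta$ extends to an $\cM$-linear derivation of its field of fractions. This derivation kills every $\chi(\phi,r,y)$, by \eqref{chambers}. It therefore kills every element which is algebraic over the field in question. Hence $f$ is transcendental over that field.

For the second claim, take $V=\Q^2$ with $x^2=2Q(x)$. Let $C$ be the first quadrant, and let $F$ be the indicator function of $(\mu_1,\mu_2)+\Z^2$. The series differs from $\Psi(C,F)$ by an element of $\cP_0+\cP_1$. Its Dehn invariant is thus $\angle C\otimes\theta(F)$, and $\theta(F)\ne0$. The number $\cos(2\angle C)=\frac{b^2}{2ac}-1$ is rational and less than $1$. So $\angle C\in\Q\pi$ if and only if this number is $-1$, $0$, or $\pm\frac12$.
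\end{proof}

\begin{proof}[Proof of Corollary \ref{applications}]
(1) The ring $\cM\cP$ is a graded domain whose part of degree zero is $\cM$. So every element outside $\cM$ is transcendental over $\cM$. By \eqref{recursion}, the component of degree zero of $\Theta(C,F)$ is $\vol(C)\theta(F)$.

(2) Let $V$ be the rational cocharacter space of a maximal torus of $\Gamma$. Let $a_1,\dots,a_N$ be the weights of $\C^N$, and put $x^2:=\sum_ja_j(x)^2$. The character of the $\beta\gamma$ algebra (see \cite[Section 1]{BCR}) is
\[
\phi(z)=q^{N/24}\prod_{j=1}^N\prod_{m\ge0}\big(1-\e(a_j(z))q^{m+\frac12}\big)^{-1}\big(1-\e(-a_j(z))q^{m+\frac12}\big)^{-1}.
\]
It lies in $\cJ(V)$ by the triple product formula. The coefficient $h_0(\phi)=\chi(\phi,0,0)$ is the character of the torus invariants, so it is not zero. By Weyl's formula, the character of the $\Gamma$-invariants is $\sum_w\sgn(w)\chi(\phi,r_w,0)$. Here $w$ runs over the Weyl group, and $r_w\in V$ corresponds to $\rho-w\rho$, where $\rho$ is the Weyl vector. By \eqref{chambers}, this character has degree at most $n$ in $\cM\cP$, and its component of degree $n$ is
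\[
h_0(\phi)+\sum_{w\ne1}\sgn(w)\,q^{-r_w^2/2}\,h_{r_w}(\phi).
\]
We have $r_w\ne0$ for $w\ne1$. Distinct rational powers of $q$ are linearly independent over $K$, because $q$ is transcendental over $K$ \cite{Mah}. By linear disjointness they are independent over $\cP$. So this component does not vanish, whereas partial theta functions of rank less than $n$ have degree less than $n$.
\end{proof}

\end{document}
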